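\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\LL{{\mathcal L}}
\def\Po{{\mathtt P}_{\omega}}
\def\Eo{{\mathtt E}_{\omega}}
\newcommand{\gam}{\gamma}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\title{On the meeting time of independent Sinai walks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_\gam$ be the first time at which two out of $\gam$ independent walks on
$\Z_+$, moving in the same Sinai environment, occupy the same site. Gallesco
identified the quenched tail exponent of $T_\gam$ as a Brownian functional, found
its law, and showed that the quenched moments of $T_\gam$ are finite below the order
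$\gam(\gam-1)/2$ and infinite above it. We give a short proof of these results. The
Karlin--McGregor formula reduces the problem to one walk started from a signed
measure, which we control through the law of a single hitting time. No multiscale
analysis is needed. The argument gives almost sure two-sided bounds, and it shows
that the moment of order $\gam(\gam-1)/2$ is finite exactly when $\gam\geq3$.
\\[.3cm]{\bf Keywords:} Sinai's walk, meeting time, Karlin--McGregor formula,
hitting time, Dirichlet eigenvalues\\
{\bf AMS Mathematics Subject Classification:} 60K37, 60J27
\end{abstract}

\section{Introduction and results}
\subsection{Preliminary facts}

An environment is an i.i.d.\ sequence $\omega=(\omega_x^+,\omega_x^-)_{x\in\Z_+}$ of
pairs of positive numbers, with law $\IP$ and expectation $\IE$. The walk $\xi$ in
the environment $\omega$ is the continuous-time chain on $\Z_+$ with generator
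\[
\LL f(x)=\omega_x^+\big(f(x+1)-f(x)\big)
+{\bf 1}_{\{x\geq1\}}\,\omega_x^-\big(f(x-1)-f(x)\big).
\]
Fix $\gam\geq2$. Given $\omega$, run independent copies $\xi_1,\dots,\xi_\gam$ of
this chain from arbitrary fixed sites $x_1<\dots<x_\gam$, and set
\[
T_\gam=\inf\{t>0:\ \xi_i(t)=\xi_j(t)\text{ for some }i\neq j\}.
\]
We write $\Po$ and $\Eo$ for probability and expectation given $\omega$, with the
starting sites as a superscript when needed. Our two hypotheses are those of
\cite{G}. The first one defines Sinai's regime.

\medskip\noindent
{\bf Condition S.} The variable $\ln(\omega_0^+/\omega_0^-)$ has mean $0$ and
variance $\sigma^2\in(0,\infty)$.
\medskip

In this regime a single walk is recurrent \cite{So} and spreads on the scale
$\ln^2t$ \cite{Si}. Comets and Popov \cite{CP} estimated its quenched transition
probabilities, and Bovier and Faggionato \cite{BF} related the small eigenvalues of
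its generator to the wells of the potential. For several walks on $\Z$, Devulder,
Gantert and P\`ene \cite{DGP} determined when simultaneous meetings occur infinitely
often. The tail and the moments of $T_\gam$ were found by Gallesco \cite{G}. His
proof, the only one we know of, tracks the merging of wells through a growing number
of time scales, and at each scale it bounds from both sides the cost of keeping the
walks apart.

\medskip\noindent
{\bf Condition B.} For some $\kappa>1$, both $\omega_0^+$ and $\omega_0^-$ lie in
$[\kappa^{-1},\kappa]$, $\IP$-a.s.
\medskip

With $[x]$ the integer nearest to $x\in\R_+$, the potential is
\[
V(x)=\sum_{0\leq i<[x]}\ln\frac{\omega_i^-}{\omega_i^+}.
\]
By the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, we may realize $\omega$
together with a Brownian motion $W$, with $\mathrm{Var}\,W(x)=\sigma^2x$, so that for
some constant $\hat K$,
\begin{equation}\label{kmt}
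\limsup_{x\to\infty}\frac{|V(x)-W(x)|}{\ln x}\leq\hat K\qquad\IP\text{-a.s.}
\end{equation}

\begin{df}
Let $t>1$. The first $t$-stable point is the leftmost point $m$ that minimizes $W$ on
an interval $[0,b]$ with $W(b)\geq W(m)+\ln t$. The other $t$-stable points are those
$m$ that minimize $W$ on an interval $[a,b]$ with $W(a),W(b)\geq W(m)+\ln t$.
\end{df}

\subsection{Results}

List the $t$-stable points as $\hat m_1(t)<\hat m_2(t)<\cdots$, and let $\hat h_i(t)$
maximize $W$ between $\hat m_i(t)$ and $\hat m_{i+1}(t)$. Put
\[
\zeta_\gam(t)=\sum_{i=1}^{\gam-1}(\gam-i)\,
\frac{W(\hat h_i(t))-W(\hat m_i(t))}{\ln t},
\qquad N=\frac{\gam(\gam-1)}2 .
\]
The following three theorems are the results of \cite{G}.

\begin{theo}\label{tail}
As $t\to\infty$,
\[
\frac{\ln\Po[T_\gam>t]}{\ln t}+\zeta_\gam(t)\longrightarrow0
\quad\text{in $\IP$-probability.}
\]
\end{theo}

\begin{theo}\label{law}
For every $t>1$, the variable $\zeta_\gam(t)-N$ has the density
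\[
f_\gam(x)=\sum_{i=1}^{\gam-1}
\frac{(-1)^{\gam-1-i}\,i^{\gam-2}}{i!\,(\gam-1-i)!}\,e^{-x/i},\qquad x\geq0 .
\]
\end{theo}

\begin{theo}\label{moments}
$\IP$-a.s., $\Eo[T_\gam^c]$ is finite for $0<c<N$ and infinite for $c>N$.
\end{theo}

We deduce Theorems \ref{tail} and \ref{moments} from one almost sure estimate. For
$\ell>0$ let $Z(\ell)=\ell\,\zeta_\gam(e^\ell)$.

\begin{theo}\label{main}
There are constants $K,K'>0$ such that, with $\ell_\pm=\ln t\pm K\ln\ln t$, we have
$\IP$-a.s., for all large $t$,
\[
Z(\ell_-)-K'\ln\ln t\ \leq\ -\ln\Po[T_\gam>t]\ \leq\ Z(\ell_+)+K'\ln\ln t .
\]
\end{theo}

Here is the idea. It is remarked in \cite{G} that the known estimates on transition
probabilities are too rough to be inserted in the Karlin--McGregor determinant,
because the leading terms cancel. We therefore subtract rows before estimating
anything. The probability of not meeting is an $L^1$ volume, so it is comparable to a
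product of heights $d_1\cdots d_{\gam-1}$, and each height concerns a single walk.
Stop this walk at a site $n$ chosen so that its $(k+1)$th Dirichlet eigenvalue is
close to $1/t$. The explicit law of the hitting time of $n$ shows that $d_k$ is close
to the product of the first $k$ eigenvalues. A polynomial identity then expresses
this product through the first $k$ barriers of the potential.

Section \ref{secW} contains two elementary facts about $W$. Section \ref{secmain}
proves Theorems \ref{main}, \ref{tail} and \ref{moments}. Section \ref{seclaw}, which
does not depend on Section \ref{secmain}, proves Theorem \ref{law}. The final
comments treat the order $c=N$. Apart from textbook facts, we use only (\ref{kmt}) and
the Karlin--McGregor formula (\ref{KM}).

The letter $C$ denotes a positive constant that depends only on $\kappa$ and $\gam$
and may change from line to line. No constant depends on $\omega$.

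\section{Rises of the Brownian trajectory}\label{secW}

Fix $\ell>0$. We locate the stable points by the stopping times of Neveu and Pitman
\cite{NP}. Let $z_0=0$ and, for $i\geq1$,
\begin{align*}
z_{2i-1}&=\inf\Big\{x\geq z_{2i-2}:\ W(x)-\min_{[z_{2i-2},x]}W=\ell\Big\},\\
z_{2i}&=\inf\Big\{x\geq z_{2i-1}:\ \max_{[z_{2i-1},x]}W-W(x)=\ell\Big\}.
\end{align*}
By induction on $j$, each $z_j=z_j(\ell)$ is nondecreasing in $\ell$. Let $m_i$
minimize $W$ on $[z_{2i-2},z_{2i-1}]$, let $h_i$ maximize $W$ on $[z_{2i-1},z_{2i}]$,
and put $h_0=0$.

By construction, $m_i$ minimizes $W$ on $[h_{i-1},h_i]$, and $h_i$ maximizes $W$ on
$[m_i,m_{i+1}]$, with a value at least $\ell$ above those at both ends. Moreover $W$
never rises by $\ell$ within $[h_{i-1},m_i]$ and never falls by $\ell$ within
$[m_i,h_i]$. The local extreme values of $W$ are a.s.\ distinct, so $m_i$ is the only
$e^\ell$-stable point in $[h_{i-1},h_i]$. Thus $m_i=\hat m_i(e^\ell)$,
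$h_i=\hat h_i(e^\ell)$, and
\begin{equation}\label{ZS}
Z(\ell)=\sum_{k=1}^{\gam-1}S_k(\ell)\geq N\ell,\qquad\text{where}\quad
S_k(\ell)=\sum_{i=1}^k\big(W(h_i)-W(m_i)\big).
\end{equation}

For a function $F$ on $\R_+$, consider the largest total of $j$ successive rises in
$[0,x]$:
\[
R_j(F,x)=\max\Big\{\sum_{i=1}^j\big(F(b_i)-F(a_i)\big):\
0\leq a_1\leq b_1\leq\dots\leq a_j\leq b_j\leq x\Big\}.
\]

\begin{lm}\label{rises}
For $k\geq1$,
\[
R_k(W,z_{2k+1})=S_k(\ell),\qquad R_{k+1}(W,z_{2k+1})=S_k(\ell)+\ell .
\]
In particular $S_k$ and $Z$ are nondecreasing in $\ell$.
\end{lm}

\begin{pf}
The intervals $[m_i,h_i]$, $i\leq k$, and $[m_{k+1},z_{2k+1}]$ give the lower bounds.
For the upper bounds we borrow a function from \L ochowski's work on truncated
variation \cite{L}:
\[
U(x)=\begin{cases}
\ell+\min_{[z_{2i-2},x]}W,& x\in[z_{2i-2},z_{2i-1}],\\
\max_{[z_{2i-1},x]}W,& x\in[z_{2i-1},z_{2i}].
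\end{cases}
\]
It is continuous and $U-\ell\leq W\leq U$, so $W(b)-W(a)\leq\ell+U(b)-U(a)$. It is
nonincreasing on $[z_{2i-2},z_{2i-1}]$. On $[z_{2i-1},z_{2i}]$ it is nondecreasing and
gains $W(h_i)-W(m_i)-\ell$. Hence $R_j(W,z_{2k+1})\leq j\ell+S_k(\ell)-k\ell$ for
every $j$.
\end{pf}

\begin{lm}\label{size}
For each $j\geq1$, $\IP$-a.s., $z_j(\ell)\to\infty$ and $z_j(\ell)=o(\ell^3)$ as
$\ell\to\infty$.
\end{lm}

\begin{pf}
The first claim follows from $\ell\leq2\max_{[0,z_1]}|W|$. By L\'evy's theorem,
$z_j-z_{j-1}$ is distributed as the time that $|W|$ takes to reach $\ell$, so
$\IE z_j(\ell)=j\ell^2/\sigma^2$. Hence $\sum_{i\geq0}8^{-i}z_j(2^i)$ has finite
mean, and its terms tend to $0$ a.s. Monotonicity in $\ell$ gives the second claim.
\end{pf}

\section{Proofs of Theorems \ref{tail}, \ref{moments} and \ref{main}}\label{secmain}

Until Subsection \ref{concl}, $\omega$ is any fixed environment with all rates in
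$[\kappa^{-1},\kappa]$. We also fix $t>0$ and integers $1\leq k<\gam$ and
$n\geq2\gam$.

\subsection{Some auxiliary results}

{\bf Reduction to one walk.}
Let $p_t(x,y)$ be the transition function of $\xi$. The formula of Karlin and
McGregor \cite{KM2} states that, for $x_1<\dots<x_r$ and $y_1<\dots<y_r$,
\begin{equation}\label{KM}
\Po^{\vec x}\big[T_r>t,\ \xi_i(t)=y_i\text{ for all }i\leq r\big]
=\det\big[p_t(x_i,y_j)\big]_{1\leq i,j\leq r}.
\end{equation}
Let $D_r=D_r(t)$ be the probability that $r$ walks started from $0,\dots,r-1$ do not
meet by time $t$, so that $D_1=1$. Moving one at a time, $\gam$ walks can go from an
ordered configuration $\vec x$ to another one $\vec y$ in unit time without meeting,
with probability at least $\delta=\delta(\kappa,\vec x,\vec y)>0$. Hence
$\Po^{\vec x}[T_\gam>t]\geq\Po^{\vec x}[T_\gam>t+1]\geq\delta\,\Po^{\vec y}[T_\gam>t]$,
and so, uniformly in $t$,
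\begin{equation}\label{start}
\ln\Po[T_\gam>t]=\ln D_\gam(t)+O(1).
\end{equation}

Put $w_k=\omega_0^+\cdots\omega_{k-1}^+$. Call a signed measure $\nu$ on
$\{0,\dots,k\}$ {\it admissible} if $\nu(k)=w_k$, and define
\[
d_k=d_k(t)=\inf\big\{\|\nu p_t\|:\ \nu\text{ admissible}\big\}.
\]
Here $\nu p_t=\sum_x\nu(x)p_t(x,\cdot)$, and $\|\mu\|$ is the total mass of the
variation $|\mu|$ of a signed measure $\mu$.

\begin{lm}\label{height}
We have $D_kd_k/(k+1)\leq w_kD_{k+1}\leq D_kd_k$. Consequently, uniformly in $t$,
\begin{equation}\label{product}
\ln\Po[T_\gam>t]=\sum_{k=1}^{\gam-1}\ln d_k(t)+O(1).
\end{equation}
\end{lm}

\begin{pf}
Let $\Delta(y_0,\dots,y_r)=\det[p_t(i,y_j)]_{0\leq i,j\leq r}$. By (\ref{KM}), the sum
of $|\Delta|$ over $\Z_+^{r+1}$ is $(r+1)!\,D_{r+1}$.

If $\nu$ is admissible, replacing the last row of $\Delta(y_0,\dots,y_k)$ by
$(\nu p_t(y_j))_j$ multiplies the determinant by $w_k$. Expanding along that row and
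summing over $y_0,\dots,y_k$ gives
$w_k(k+1)!\,D_{k+1}\leq(k+1)\,k!\,D_k\|\nu p_t\|$. This is the upper bound.

Now fix $y_0,\dots,y_{k-1}$ and expand along the last column. The function
$y\mapsto\Delta(y_0,\dots,y_{k-1},y)$ is a linear combination of
$p_t(0,\cdot),\dots,p_t(k,\cdot)$ whose last coefficient is
$\Delta(y_0,\dots,y_{k-1})$. Its norm is therefore at least
$|\Delta(y_0,\dots,y_{k-1})|\,d_k/w_k$. Summing over $y_0,\dots,y_{k-1}$ gives the
lower bound. For (\ref{product}), multiply over $k$ and use (\ref{start}).
\end{pf}

\noindent{\bf Eigenvalues.}
Let $\psi_s$ solve $\LL\psi_s=s\psi_s$ with $\psi_s(0)=1$. These are the classical
birth and death polynomials, see \cite{KM1}. Solving recursively shows that
$\psi_s(x)$ has degree $x$ in $s$ and leading coefficient $1/w_x$. The measure
$\pi_x=e^{-V(x)}/\omega_x^-$ is reversible, since
$\pi_{x-1}\omega_{x-1}^+=\pi_x\omega_x^-=e^{-V(x)}$. Summing
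$\pi_a\LL\psi_s(a)$ over $a<b$ gives
$e^{-V(b)}(\psi_s(b)-\psi_s(b-1))=s\sum_{a<b}\pi_a\psi_s(a)$, whence
\begin{equation}\label{volterra}
\psi_s(x)=1+s\sum_{0\leq a<b\leq x}\frac{e^{V(b)-V(a)}}{\omega_a^-}\,\psi_s(a).
\end{equation}

Let $\tau$ be the hitting time of $n$. The generator of the walk on
$\{0,\dots,n-1\}$ killed at time $\tau$ is symmetric in $L^2(\pi)$, and its spectrum
lies in $[-4\kappa,0)$. An eigenfunction with eigenvalue $s$, extended by $0$ at $n$,
is a multiple of $\psi_s$ on $\{0,\dots,n\}$. So the $n$ eigenvalues are simple and
are the roots of $s\mapsto\psi_s(n)$. Writing them as $-\lambda_i$, with
$0<\lambda_1<\dots<\lambda_n$, we get
\begin{equation}\label{roots}
\psi_s(n)=\prod_{i=1}^n\Big(1+\frac s{\lambda_i}\Big).
\end{equation}
Set $\Lambda_j=\lambda_1\cdots\lambda_j$ and $\Lambda_0=1$.

\begin{lm}\label{eigen}
For $1\leq j\leq\gam$ we have $|\ln\Lambda_j+R_j(V,n)|\leq C\ln n$.
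\end{lm}

\begin{pf}
Iterate (\ref{volterra}), as is customary for Krein strings, and compare the
coefficient of $s^j$ with that in (\ref{roots}):
\[
\sum_{i_1<\dots<i_j}\frac1{\lambda_{i_1}\cdots\lambda_{i_j}}
=\sum_{0\leq a_1<b_1\leq\dots\leq a_j<b_j\leq n}\ \prod_{i=1}^j
\frac{e^{V(b_i)-V(a_i)}}{\omega_{a_i}^-}.
\]
Each side has at most $n^{2j}$ terms, all positive. The largest on the left is
$1/\Lambda_j$. The largest on the right is within a factor $C$ of $e^{R_j(V,n)}$.
Indeed, the steps of $V$ are bounded by $2\ln\kappa$, and a nondecreasing sequence of
$2j$ integers in $[0,n]$ can be made strictly increasing, within $[0,n]$, by moving
each term by at most $2j$.
\end{pf}

\noindent{\bf The hitting time of $n$.}
To an admissible $\nu$ attach a polynomial $q$, a signed measure $\eta$ on $\R_+$ and
a signed measure $\mu$ on $\{0,\dots,n-1\}$:
\begin{gather*}
q(s)=\sum_x\nu(x)\psi_s(x),\qquad \eta=\sum_x\nu(x)\,\Po^x[\tau\in\cdot\,],\\
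\mu(y)=\sum_x\nu(x)\,\Po^x[\xi(t)=y,\ \tau>t].
\end{gather*}
The map $\nu\mapsto q$ is a bijection onto the monic polynomials of degree $k$.
Expand
\[
q=\sum_{j=0}^kc_jq_j,\qquad q_j(s)=\prod_{i=1}^j(s+\lambda_i),\qquad c_k=1 .
\]
Let $\rho_j$ be the law of a sum of independent exponential variables with rates
$\lambda_{j+1},\dots,\lambda_n$.

\begin{lm}\label{hit}
The Laplace transform of $\eta$ at $s\geq0$ is $q(s)/\psi_s(n)$. Moreover,
\begin{gather}
\eta=\sum_{j=0}^kc_j\Lambda_j\,\rho_j,\label{mixture}\\
\|\eta\|-2|\eta|([0,t])\ \leq\ \|\nu p_t\|\ \leq\ \|\eta\|+\|\mu\|.\label{compare}
\end{gather}
\end{lm}

\begin{pf}
Up to time $\tau$, the process $e^{-su}\psi_s(\xi(u))$ is a bounded martingale. So
$\Eo^x[e^{-s\tau}]=\psi_s(x)/\psi_s(n)$ for $x<n$, which is the first claim. By
(\ref{roots}), $q_j(s)/\psi_s(n)=\Lambda_j\prod_{i>j}\lambda_i/(\lambda_i+s)$, and
(\ref{mixture}) follows.

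The Markov property at time $\tau$ gives
\[
\nu p_t=\mu+\int_{[0,t]}p_{t-u}(n,\cdot)\,\eta(du),
\]
so $\|\nu p_t\|$ and $\|\mu\|$ differ by at most $|\eta|([0,t])$. By the Markov
property at time $t$, the restriction of $\eta$ to $(t,\infty)$ is
$\sum_y\mu(y)\Po^y[t+\tau\in\cdot\,]$, so $\|\mu\|\geq\|\eta\|-|\eta|([0,t])$. These
two facts give (\ref{compare}).
\end{pf}

That $\tau$ has law $\rho_0$ under $\Po^0$ goes back to Karlin and McGregor
\cite{KM1}. The $q_j$ are the spectral polynomials used by Fill \cite{F}, and
(\ref{mixture}) is a signed form of his mixture representation; see also \cite{DM}.
To obtain probability measures, one removes the largest eigenvalues first. Here we
remove the smallest ones.

\subsection{Upper bound for $d_k(t)$}

\begin{lm}\label{upper}
There is $K_1=K_1(\kappa,\gam)$ such that $\lambda_{k+1}t\geq K_1n$ implies
$d_k(t)\leq2\Lambda_k$.
\end{lm}

\begin{pf}
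Choose $\nu$ with $q=q_k$. Then $\|\eta\|=\Lambda_k$ by (\ref{mixture}), so by
(\ref{compare}) it suffices to show that $\|\mu\|\leq\Lambda_k$. Let
$\phi_i=\phi_i(0)\psi_{-\lambda_i}$ be the orthonormal eigenfunctions of the killed
walk. Its spectral decomposition gives
\[
\mu(y)=\pi_y\sum_{i=1}^ne^{-\lambda_it}\,q_k(-\lambda_i)\,\phi_i(0)\phi_i(y).
\]
The terms with $i\leq k$ vanish. In the others, $|q_k(-\lambda_i)|\leq(4\kappa)^k$
and $\pi_y|\phi_i(0)\phi_i(y)|\leq(\pi_y/\pi_0)^{1/2}\leq\kappa^n$. Hence
$\|\mu\|\leq e^{Cn-\lambda_{k+1}t}$. On the other hand $\Lambda_k\geq e^{-Cn}$ by
Lemma \ref{eigen}, because $R_k(V,n)\leq2n\ln\kappa$. Take $K_1=2C$.
\end{pf}

\subsection{Lower bound for $d_k(t)$}

\begin{lm}\label{lower}
There is $K_2=K_2(\kappa,\gam)\geq1$ such that $\lambda_{k+1}t\leq1/(K_2n^k)$ implies
$d_k(t)\geq\Lambda_k/(K_2n^k)$.
\end{lm}

\begin{pf}
Let $\nu$ be admissible. Write $\lambda=\lambda_{k+1}$ and
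$A=\sum_{j=0}^k|c_j|\lambda^{j-k}$, so that $\lambda t\leq1$ and $A\geq1$. We bound
the two terms on the left of (\ref{compare}).

An exponential variable of rate $\lambda_i$ is below $t$ with probability at most
$\lambda_it$. Hence $\rho_j([0,t])\leq\prod_{i=j+1}^{k+1}(\lambda_it)$, and by
(\ref{mixture}),
\begin{equation}\label{early}
|\eta|([0,t])\leq\Lambda_k\sum_{j=0}^k|c_j|\lambda^{j-k}(\lambda t)^{k+1-j}
\leq A\Lambda_k\,\lambda t .
\end{equation}

To bound $\|\eta\|$ from below, consider the polynomial
\[
Q(v)=\lambda^{-k}q(\lambda v)
=\sum_{j=0}^kc_j\lambda^{j-k}\prod_{i=1}^j\Big(v+\frac{\lambda_i}\lambda\Big).
\]
For $0\leq v\leq1/n$, formula (\ref{roots}) gives
$\psi_{\lambda v}(n)\leq(2\lambda)^k\Lambda_k^{-1}(1+1/n)^n$. Lemma \ref{hit} gives
$|q(s)|\leq\|\eta\|\psi_s(n)$ for $s\geq0$. So $|Q|\leq2^ke\,\|\eta\|/\Lambda_k$ on
$[0,1/n]$. All norms on polynomials of degree at most $k$ are equivalent. Applying
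this to $v\mapsto Q(v/n)$, we see that the coefficients of $Q$ are bounded by
$Cn^k\|\eta\|/\Lambda_k$. By Newton's interpolation formula, $c_j\lambda^{j-k}$ is a
divided difference of $Q$ at points of $[-1,0]$, so it equals $Q^{(j)}(\theta)/j!$
for some $\theta\in[-1,0]$. Therefore
\begin{equation}\label{total}
A\leq Cn^k\|\eta\|/\Lambda_k ,
\end{equation}
where we may assume $C\geq1$. By (\ref{compare}), (\ref{early}) and (\ref{total}),
\[
\|\nu p_t\|\geq A\Lambda_k\Big(\frac1{Cn^k}-2\lambda t\Big).
\]
Take $K_2=3C$.
\end{pf}

\subsection{Conclusion}\label{concl}

\begin{pf}[Proof of Theorem \ref{main}]
All statements below hold $\IP$-a.s.\ for large $\ell$ and $t$. Fix $1\leq k<\gam$
and take $n=[z_{2k+1}(\ell)]$. By Lemma \ref{size}, $2\gam\leq n=o(\ell^3)$. By
(\ref{kmt}), $|V-W|\leq(3\hat K+1)\ln\ell$ on $[0,\ell^3]$. Hence
$R_j(V,n)=R_j(V,z_{2k+1})$ differs from $R_j(W,z_{2k+1})$ by at most
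$2j(3\hat K+1)\ln\ell$. Apply Lemmas \ref{eigen} and \ref{rises} with $j=k$ and
$j=k+1$. Since $\lambda_{k+1}=\Lambda_{k+1}/\Lambda_k$, we get, for some
$K_3=K_3(\kappa,\gam,\hat K)$,
\[
|\ln\Lambda_k+S_k(\ell)|\leq K_3\ln\ell,\qquad
|\ln\lambda_{k+1}+\ell|\leq K_3\ln\ell .
\]
Let $K=2K_3+3\gam$. For $\ell=\ell_\pm$ we have $\ln\ell\leq2\ln\ln t$ and
$n\leq\ln^3t$.

If $\ell=\ell_-$, then $\lambda_{k+1}t\geq(\ln t)^{3\gam}\geq K_1n$, and Lemma
\ref{upper} gives
\[
-\ln d_k(t)\geq S_k(\ell_-)-K\ln\ln t .
\]
If $\ell=\ell_+$, then $\lambda_{k+1}t\leq(\ln t)^{-3\gam}\leq1/(K_2n^k)$, and Lemma
\ref{lower} gives
\[
-\ln d_k(t)\leq S_k(\ell_+)+K\ln\ln t .
\]
Sum over $k$. By (\ref{ZS}) and (\ref{product}), the theorem holds with $K'=\gam K$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tail}]
Since $Z$ is nondecreasing, Theorem \ref{main} gives, $\IP$-a.s.\ for large $t$,
\[
\big|\ln\Po[T_\gam>t]+\zeta_\gam(t)\ln t\big|\leq Z(\ell_+)-Z(\ell_-)+K'\ln\ln t .
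\]
By Theorem \ref{law}, $\IE Z(\ell)=\ell\,\IE Z(1)<\infty$. So the right-hand side has
mean $O(\ln\ln t)$. Divide by $\ln t$ and apply Markov's inequality.
\end{pf}

\begin{pf}[Proof of Theorem \ref{moments}]
Since $Z(\ell)\geq N\ell$, Theorem \ref{main} gives $\Po[T_\gam>t]\leq t^{-N+o(1)}$,
$\IP$-a.s. Hence all moments of order $c<N$ are finite.

For $c>N$ we use ergodicity, as in \cite{G}. The scaling $W\mapsto W(4\,\cdot)/2$ is
ergodic, being a time shift of the stationary Ornstein--Uhlenbeck process
$e^{-u}W(e^{2u})$. So the sequence $Z(2^j)/2^j$ is stationary and ergodic. By
(\ref{sumexp}) below, its marginal law charges every neighbourhood of $N$. Thus,
$\IP$-a.s., there are $\ell_j\to\infty$ with $Z(\ell_j)/\ell_j\to N$. Define $t_j$ by
$\ln t_j+K\ln\ln t_j=\ell_j$. By Theorem \ref{main}, for every $c>N$ we have
$\Eo[T_\gam^c]\geq t_j^c\,\Po[T_\gam>t_j]\geq t_j^{c-N+o(1)}\to\infty$.
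\end{pf}

\section{Proof of Theorem \ref{law}}\label{seclaw}

This computation is essentially that of \cite{G} and rests on a classical fact from
\cite{NP}; we include it for completeness. Let $\ell=\ln t$ and
\[
Y_i=W(h_i)-W(m_i)-\ell=W(h_i)-W(z_{2i-1}).
\]
By the strong Markov property the $Y_i$ are independent, and each is distributed as
the maximum $Y$ that $W$ reaches before it first falls $\ell$ below its running
maximum. On first reaching a level $y>0$, $W$ is at its running maximum and starts
afresh. Hence $\IP[Y\geq y+y']=\IP[Y\geq y]\,\IP[Y\geq y']$. The time of the fall has
finite mean and $W$ equals $Y-\ell$ at that time, so $\IE Y=\ell$ by optional
stopping. Therefore
\begin{equation}\label{sumexp}
\zeta_\gam(t)-N=\sum_{i=1}^{\gam-1}i\,E_i,
\end{equation}
where the $E_i=Y_{\gam-i}/\ell$ are independent exponential variables of mean $1$. The
Laplace transform of this sum is
\[
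\prod_{i=1}^{\gam-1}\frac1{1+is}
=\sum_{i=1}^{\gam-1}\frac1{1+is}\prod_{j\neq i}\frac i{i-j}
=\sum_{i=1}^{\gam-1}\frac{(-1)^{\gam-1-i}\,i^{\gam-2}}{(i-1)!\,(\gam-1-i)!}\cdot
\frac1{1+is}.
\]
As $1/(1+is)$ is the transform of $i^{-1}e^{-x/i}$, the density is $f_\gam$.
\hfill$\square$

\section*{Final comments}

Theorem \ref{moments} leaves out the order $c=N$. In fact, $\IP$-a.s.,
\[
\Eo[T_\gam^N]<\infty\quad\text{if }\gam\geq3,\qquad\qquad\Eo[T_2]=\infty .
\]

Let $\gam\geq3$. The sum (\ref{sumexp}) has at least two terms, so
$\IP[Z(\ell)\leq N\ell+\ell^{1/4}]\leq\ell^{-3/2}$. Apply the Borel--Cantelli lemma
along the integers and use the monotonicity of $Z$. This gives
$Z(\ell)\geq N\ell+\ell^{1/4}-N-1$ for all large $\ell$. By Theorem \ref{main},
$\Po[T_\gam>t]\leq t^{-N}\exp(-\frac12\ln^{1/4}t)$ for large $t$, and this bound is
integrable at infinity against $t^{N-1}dt$.

The case $\gam=2$ is a general fact about birth and death chains that are not
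positive recurrent, and we claim no novelty for it. Let $F(t)=\Po^0[\xi(t)\leq y]$.
The backward equation and the coupling inequality give
\[
-F'(t)=\omega_0^+\big(\Po^0[\xi(t)\leq y]-\Po^1[\xi(t)\leq y]\big)\leq\kappa D_2(t).
\]
Since $\liminf V=-\infty$ a.s., the measure $\pi$ is infinite, so $F(t)\to0$ as
$t\to\infty$. Hence $\kappa\int_u^\infty D_2(t)\,dt\geq F(u)$. Letting $y\to\infty$,
we find $\kappa\int_u^\infty D_2(t)\,dt\geq1$ for every $u$. So the integral
diverges, and $\Eo[T_2]=\infty$ by (\ref{start}).

\end{document}
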